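\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}
\newcommand{\tC}{\tilde{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof of Ikeda's theorem on Prym loci]
{A short proof of Ikeda's theorem on Prym loci and generalized
Andreotti-Mayer loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ikeda proved that the Prym varieties of double coverings with at least
eight branch points are dense in an irreducible component of a
generalized Andreotti-Mayer locus. We give a shorter proof, which
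treats all base curves and all such numbers of branch points at once.
The necessary tangent cones of theta divisors are all obtained from a
single hyperplane section of the base curve.
\end{abstract}
\maketitle

\section{Introduction}
Let $\phi:\tC\rightarrow C$ be a double covering of smooth complex
projective curves with $2n>0$ branch points, where $C$ has genus
$g\geq0$. The kernel $P$ of the norm map
$\Nm:J_{\tC}\rightarrow J_{C}$ is an abelian variety of dimension
$d=g+n-1$. A theta divisor $\Theta$ of $J_{\tC}$ gives an ample sheaf
$\cL=\cO_{J_{\tC}}(\Theta)\vert_{P}$ of type
$\Delta=(1,\dots,1,2,\dots,2)$, with $g$ entries equal to $2$, and
$(P,[\cL])$ is the Prym variety of $\phi$ (\cite{M}). The Prym locus
$\cP_{g,2n}$ is the closure of the set of these Prym varieties in the
moduli space $\mathcal{A}_{d}^{\Delta}$ of abelian varieties with a
polarization of type $\Delta$. Its dimension is well known:

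\begin{theorem}[Cornalba \cite{C}, Lange-Ortega \cite{LO},
Marcucci-Pirola \cite{MP}]\label{thm:dim}
For $n\geq3$, the locus $\cP_{g,2n}$ is irreducible of dimension
$3g+2n-3$.
\end{theorem}

Indeed, the moduli space of the coverings is irreducible of this
dimension (\cite[p.~138]{C}), and its map to
$\mathcal{A}_{d}^{\Delta}$ is generically finite, by
\cite[Corollary~2.3]{MP} for $g\geq1$ and by Torelli's theorem for
$g=0$.

Ikeda \cite{I} studied $\cP_{g,2n}$ by means of the higher base locus
$S(A,\cL)$ of an ample invertible sheaf $\cL$ on an abelian variety
$A$. This is the set of points where every section of $\cL$ vanishes
to order at least two. He introduced the generalized Andreotti-Mayer
loci
$$
\cN_{d,m}^{\Delta}=\{(A,[\cL])\in\mathcal{A}_{d}^{\Delta}\mid
\dim S(A,\cL)\geq m\}\qquad(m\geq0).
$$
For principal polarizations, Andreotti and Mayer \cite{AM} showed that
the Jacobians give an irreducible component for $m=d-4$, and the
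hyperelliptic Jacobians for $m=d-3$. Debarre \cite{D} proved the same
for Prym varieties of unramified coverings, with $m=d-6$ and $d\geq7$.
The purpose of this paper is to give a short proof of the result for
branched coverings, whose case $g=0$ is the hyperelliptic case of
\cite{AM}:

\begin{theorem}[Ikeda {\cite[Theorem~1.4]{I}}]\label{thm:main}
For all $g\geq0$ and $n\geq4$, one of the irreducible components of
$\cN_{d,n-4}^{\Delta}$ is $\cP_{g,2n}$.
\end{theorem}

Like \cite{I}, we use the method of \cite{AM}, in which the heat
equation turns quadric tangent cones into conormal vectors. The
descriptions of $S(P,\cL)$ and of the tangent cones along it are due to
Ikeda; we prove again what we need of them. The argument becomes
simpler in three places.

First, \cite{I} derives $S(P,\cL)$ from the description of the base
locus of $|\cL|$ by Naranjo and Ortega \cite{NO}, which rests on
Raynaud's theorem on bundles of rank two \cite[Proposition~1.6.2]{R}.
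We obtain it directly from Clifford's theorem, by a version for
divisors of the familiar count of line subbundles in such a bundle.

Second, \cite{I} shows by monodromy that $S(P,\cL)$ is irreducible for
$n\geq5$, and uses translations by torsion points for $n=4$. We need
neither irreducibility nor a distinction of cases, because all
components have the same image in $J_{\tC}/\phi^{*}J_{C}$. The
corresponding quotient of the base locus appears in \cite{NO}.

The third point is the main one. To find enough independent tangent
cones, \cite{I} takes $C$ elliptic or hyperelliptic, constructs a basis
of quadrics for $n=4$, and proceeds by induction on $n$, using theorems
on the ideal of $C$. We take any $C$ and restrict to one general
hyperplane, where suitable tangent cones become pairs of hyperplanes.
Their span is then estimated by linear algebra. This device goes back
to Saint-Donat's work \cite{SD} on quadrics of rank at most four
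containing a curve.

In Section~\ref{sec:base} we determine $S(P,\cL)$. In
Section~\ref{sec:quad} we show that the tangent cones along any of its
components span a space of codimension at most $3g+2n-3$. In
Section~\ref{sec:am} we deduce that this number is the dimension of
$\cN_{d,n-4}^{\Delta}$ at every Prym variety, and
Theorem~\ref{thm:main} follows. No result of \cite{I}, \cite{NO},
\cite{R} or \cite{SD} is assumed.

\section{Higher base loci of Prym varieties}\label{sec:base}
From now on $n\geq4$. The genus of $\tC$ is $\tilde{g}=2g+n-1$. We have
$\phi_{*}\cO_{\tC}=\cO_{C}\oplus\eta^{\vee}$ with $\deg\eta=n$, and we
put
$$
\cM=\Omega_{C}^{1}\otimes\eta,\qquad V=H^{0}(C,\cM).
$$
Then $\Omega_{\tC}^{1}=\phi^{*}\cM$, $\deg\cM=\tilde{g}-1$ and
$\dim V=d$. For a divisor $B$ on $C$, the projection formula gives
\begin{equation}\label{eq:split}
H^{0}(\tC,\Omega_{\tC}^{1}(-\phi^{*}B))
=H^{0}(C,\cM(-B))\oplus H^{0}(C,\Omega_{C}^{1}(-B)),
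\end{equation}
where the first summand is embedded by pulling back sections of $\cM$.
For $B=0$, the two summands are the anti-invariant and the invariant
forms for the covering involution.

Let $J=\phi^{*}J_{C}$, an abelian subvariety of dimension $g$, and let
$\pi:J_{\tC}\rightarrow J_{\tC}/J$ be the quotient map. Its restriction
to $P$ is an isogeny. The subspace
$V\subset H^{0}(\Omega_{\tC}^{1})=T_{J_{\tC},0}^{\vee}$ is the
cotangent space of $J_{\tC}/J$, and we identify it with
$T_{P,0}^{\vee}$ by restriction.

We fix a ramification point $o\in\tC$. For a divisor $D$ of degree $k$
on $\tC$, we write $[D]=\cO_{\tC}(D-ko)\in J_{\tC}$. By the choice of
$o$, we have $[\phi^{*}B]\in J$ for every divisor $B$ on $C$. We set
$$
W_{k}=\{[D]\mid D\in\tC^{(k)}\},
$$
where $\tC^{(k)}$ is the $k$-th symmetric product, and we take
$\Theta=W_{\tilde{g}-1}$. Let $\vartheta$ be a section of
$\cO_{J_{\tC}}(\Theta)$ defining $\Theta$. We recall the Riemann-Kempf
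singularity theorem (\cite{K}, \cite[Chapter~VI]{ACGH}): for
$N\in\tC^{(\tilde{g}-1)}$, the order of $\vartheta$ at $[N]$ is
$h^{0}(\cO_{\tC}(N))$, and its leading term is a non-zero multiple of
\begin{equation}\label{eq:kempf}
\det(f_{i}\omega_{j})\in\Sym H^{0}(\Omega_{\tC}^{1}),
\end{equation}
where $(f_{i})$ and $(\omega_{j})$ are bases of $H^{0}(\cO_{\tC}(N))$
and $H^{0}(\Omega_{\tC}^{1}(-N))$.

\begin{proposition}[cf.\ {\cite[Propositions~2.3 and 2.7]{I}}]
\label{prop:base}
We have
$$
S(P,\cL)=P\cap(W_{n-4}+J)\neq\emptyset.
$$
Every irreducible component $S'$ of this set has dimension $n-4$ and
satisfies $S'+J=W_{n-4}+J$.
\end{proposition}

The proof uses two lemmas. Let $t_{y}$ be the translation by
$y\in J_{\tC}$. Since $\phi^{*}$ is dual to $\Nm$, the dual of the
exact sequence
$0\rightarrow P\rightarrow J_{\tC}\rightarrow J_{C}\rightarrow0$ shows
that $(t_{y}^{*}\cO_{J_{\tC}}(\Theta))\vert_{P}\simeq\cL$ if and only
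if $y\in J$. Thus each $y\in J$ gives a section
$\vartheta_{y}=(t_{y}^{*}\vartheta)\vert_{P}$ of $\cL$, well defined up
to a non-zero factor.

\begin{lemma}[Mumford {\cite[p.~334]{M}}]\label{lem:span}
The sections $\vartheta_{y}$ $(y\in J)$ span $H^{0}(P,\cL)$.
\end{lemma}
\begin{proof}
Their span is non-zero, because $P+J=J_{\tC}$. If $x\in P$ satisfies
$t_{x}^{*}\cL\simeq\cL$, then $x\in J$, and $t_{x}^{*}\vartheta_{y}$ is
a multiple of $\vartheta_{x+y}$. Hence the span is stable under the
theta group of $\cL$, which acts irreducibly on $H^{0}(P,\cL)$
(\cite[Section~6.4]{BL}).
\end{proof}

An effective divisor $D$ on $\tC$ is called \emph{simple} if it
contains no fiber $\phi^{*}p$. This means that it involves at most one
point over each $p\in C$, with multiplicity at most one if $p$ is a
branch point. Comparing multiplicities, we see that for $D$ simple and
$B$ effective on $C$,
\begin{equation}\label{eq:simple}
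\phi^{*}B\geq D\iff B\geq\phi_{*}D.
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $e\geq0$ and $k=\tilde{g}-1-2e\geq0$. On the dense open set of
simple divisors in $\tC^{(k)}$, the fibers of the map
$D\mapsto\pi([D])$ have dimension at most $\max\{g-e,0\}$.
\end{lemma}
\begin{proof}
The codifferential of $D\mapsto[D]$ is the restriction of $1$-forms to
$D$ (\cite[Chapter~IV]{ACGH}), so that of our map is the restriction
$V\rightarrow H^{0}(\Omega_{\tC}^{1}\vert_{D})$. By \eqref{eq:simple}
its kernel is $H^{0}(\cM(-\phi_{*}D))$. By Riemann-Roch, its cokernel
then has dimension
$$
k-d+h^{0}(\cM(-\phi_{*}D))
=h^{0}(\Omega_{C}^{1}\otimes\cM^{\vee}(\phi_{*}D)).
$$
This is the dimension of the tangent space of the fiber at $D$. The
sheaf on the right has degree $2g-2-2e$. It has no non-zero section if
$e\geq g$, and it has $h^{0}\leq g-e$ by Clifford's theorem if $e<g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
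Let $x\in P$. By Lemma~\ref{lem:span}, $x$ belongs to $S(P,\cL)$ if and
only if $\vartheta$ and its first derivatives in the directions of $P$
vanish on $x+J$. The derivatives in the directions of $J$ then vanish
there as well. Therefore
$$
x\in S(P,\cL)\iff x+J\subset\Theta_{\mathrm{sing}}.
$$

Every point of $W_{n-4}+J$ has the form $[D+\phi^{*}B]$ with
$D\in\tC^{(n-4)}$ and $B\in C^{(g+1)}$. The divisor $D+\phi^{*}B$ has
degree $\tilde{g}-1$, and $h^{0}(\cO_{C}(B))\geq2$. Hence
$W_{n-4}+J\subset\Theta_{\mathrm{sing}}$, and so
$P\cap(W_{n-4}+J)\subset S(P,\cL)$.

Conversely, suppose that $x+J\subset\Theta_{\mathrm{sing}}$. The set
$$
\{N\in\tC^{(\tilde{g}-1)}\mid[N]\in x+J\}
$$
maps onto $x+J$ with fibers of positive dimension, so its dimension is
at least $g+1$. Write each member as $N=D+\phi^{*}B$, with $D$ simple
and $B$ effective of some degree $e$. Then $\pi([D])=\pi(x)$. By
Lemma~\ref{lem:fiber}, the members with a given $e\leq g$ form a set of
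dimension at most $(g-e)+e=g$. Hence some member $N$ has $e\geq g+1$.
For this member $[N]\in W_{n-4}+J$, and thus $x\in W_{n-4}+J$.

We have shown that $S(P,\cL)$ is the inverse image of the irreducible
variety $\pi(W_{n-4})$ under the isogeny $\pi\vert_{P}$. In particular
it is non-empty, and each of its components maps finitely onto
$\pi(W_{n-4})$. This variety has dimension $n-4$ by
Lemma~\ref{lem:fiber} with $e=g+1$.
\end{proof}

\section{Quadric tangent cones and a hyperplane section}
\label{sec:quad}
For an ample invertible sheaf $\cL$ on an abelian variety $A$ and a
subset $S'\subset S(A,\cL)$, let
$$
Q(S')\subset\Sym^{2}T_{A,0}^{\vee}
$$
be the span of the quadratic terms of the sections of $\cL$ at the
points of $S'$. For the Prym variety, this is a subspace of
$\Sym^{2}V$.

\begin{proposition}\label{prop:quad}
For every irreducible component $S'$ of $S(P,\cL)$, the codimension of
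$Q(S')$ in $\Sym^{2}V$ is at most $3g+2n-3$.
\end{proposition}

Put $r=d-2=g+n-3\geq1$. Since $\deg\cM\geq2g+2$, the system $|\cM|$
embeds $C$ in $\mathbb{P}^{r+1}$. We fix a general $u\in V$, and let
$\Gamma$ be the intersection of $C$ with the hyperplane
$\mathbb{P}^{r}=\{u=0\}$. By the general position theorem
(\cite[p.~109]{ACGH}), $\Gamma$ consists of $\deg\cM$ distinct points,
any $r+1$ of which are linearly independent. We note that
$$
\#\Gamma=r+(g+1)=2r-(n-4),\qquad\text{so}\qquad r+1\leq\#\Gamma\leq2r.
$$
For a subset $X\subset\Gamma$ of $r$ points, let $\ell_{X}$ be a linear
form on $\mathbb{P}^{r}$ defining the hyperplane spanned by $X$. We
consider the products
\begin{equation}\label{eq:prod}
\ell_{X}\ell_{Y}\qquad(X\cup Y=\Gamma,\ \#X=\#Y=r).
\end{equation}

\begin{lemma}\label{lem:cone}
Each product \eqref{eq:prod} is the restriction to $\mathbb{P}^{r}$ of
an element of $Q(S')$.
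\end{lemma}
\begin{proof}
We regard subsets of $\Gamma$ as divisors on $C$, and write
$E=X\cap Y$, $X=E+B$ and $Y=E+B'$. Then $\deg E=n-4$ and
$\deg B=\deg B'=g+1$. Multiplication by $u$ gives
$\cO_{C}(B)\simeq\cM(-Y)$ and $\cO_{C}(B')\simeq\cM(-X)$. Since $X$ and
$Y$ each consist of $r$ independent points, both sheaves have
$h^{0}=d-r=2$. Let $1,f$ and $1,f'$ be bases of $H^{0}(\cO_{C}(B))$ and
$H^{0}(\cO_{C}(B'))$. By Riemann-Roch, $H^{0}(\Omega_{C}^{1}(-B))=0$.

Choose one point of $\tC$ over each point of $E$, let $D$ be their sum,
and put $N=D+\phi^{*}B\in\tC^{(\tilde{g}-1)}$. The divisor $D$ is
simple, so \eqref{eq:split} and \eqref{eq:simple} give
$$
H^{0}(\Omega_{\tC}^{1}(-N))=H^{0}(\cM(-B-E))=\langle u,f'u\rangle.
$$
Hence $H^{0}(\cO_{\tC}(N))$ also has dimension two, with basis
$1,\phi^{*}f$. By \eqref{eq:kempf}, the quadratic term of $\vartheta$
at $[N]$ is a non-zero multiple of
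$$
q=(f'u)\cdot(fu)-u\cdot(ff'u)\in\Sym^{2}V.
$$
As $[N]\in W_{n-4}+J=S'+J$, we can write $[N]=x+y$ with $x\in S'$ and
$y\in J$. Up to a non-zero factor, $q$ is then the quadratic term of
$\vartheta_{y}$ at $x$, so $q\in Q(S')$. Finally, $f'u$ vanishes on
$X$, $fu$ vanishes on $Y$, and neither is proportional to $u$. Thus $q$
restricts on $\{u=0\}$ to a non-zero multiple of $\ell_{X}\ell_{Y}$.
\end{proof}

The next lemma is essentially due to Saint-Donat \cite{SD}; see
\cite{JP} for another proof and a generalization. We give a direct
argument, which imposes the points of $\Gamma$ one at a time.

\begin{lemma}\label{lem:points}
The products \eqref{eq:prod} span a subspace of codimension at most
$\#\Gamma$ in the space of quadratic forms on $\mathbb{P}^{r}$.
\end{lemma}
\begin{proof}
For $X\subset\Gamma$, let $I_{X}$ be the space of linear forms on
$\mathbb{P}^{r}$ vanishing on $X$; it is zero if $\#X>r$. For
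$\Sigma\subset\Gamma$, let
$$
R(\Sigma)=\sum_{X\subset\Sigma}I_{X}\cdot I_{\Sigma\setminus X}
$$
be the span of the reducible quadratic forms vanishing on $\Sigma$. If
$\#X\leq r$, we can complete $X$ to a set $X'\subset\Gamma$ of $r+1$
points, and the forms $\ell_{X'\setminus\{p\}}$ with
$p\in X'\setminus X$ are a basis of $I_{X}$. Hence $R(\Gamma)$ is
spanned by the products \eqref{eq:prod}. Since $R(\emptyset)$ is the
space of all quadratic forms, it suffices to prove that
$$
\dim R(\Sigma)/R(\Sigma\cup\{p\})\leq1
\qquad\text{for }p\in\Gamma\setminus\Sigma.
$$

Call $X\subset\Sigma$ admissible if $\#\Sigma-r\leq\#X\leq r$. The
above quotient is the sum of the images $L_{X}$ of
$I_{X}\cdot I_{\Sigma\setminus X}$ for admissible $X$. For such $X$, by
general position, there are $a\in I_{X}$ and
$b\in I_{\Sigma\setminus X}$ which do not vanish at $p$. For any such
choice, $ab$ spans $L_{X}$, because
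$$
I_{X}=\mathbb{C}a+I_{X\cup\{p\}},\qquad
I_{\Sigma\setminus X}=\mathbb{C}b+I_{(\Sigma\setminus X)\cup\{p\}}.
$$
If $X_{1}\subset X_{2}$ are both admissible, one choice
$a\in I_{X_{2}}$, $b\in I_{\Sigma\setminus X_{1}}$ serves for both, and
so $L_{X_{1}}=L_{X_{2}}$. Now $\#\Sigma-r<r$, since
$\#\Sigma<\#\Gamma\leq2r$. Therefore we can pass from any admissible
set to any other through admissible sets, adding or removing one point
at each step. It follows that all $L_{X}$ coincide, and the quotient
has dimension at most one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
The restriction $\Sym^{2}V\rightarrow\Sym^{2}(V/\mathbb{C}u)$ is
surjective, and its kernel $u\cdot V$ has dimension $d$. By
Lemmas~\ref{lem:cone} and \ref{lem:points}, the image of $Q(S')$ has
codimension at most $\#\Gamma$. Hence
\[
\codim Q(S')\leq d+\#\Gamma=(g+n-1)+(2g+n-2)=3g+2n-3.\qedhere
\]
\end{proof}

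\section{The dimension of Andreotti-Mayer loci}\label{sec:am}
We use the analytic description of $\mathcal{A}_{d}^{\Delta}$ in
\cite[Chapter~8]{BL}, regarding $\Delta$ as a diagonal matrix. The
moduli space is the quotient of the Siegel space $\mathfrak{H}_{d}$ by
a properly discontinuous action. A point $\tau\in\mathfrak{H}_{d}$
corresponds to
$A_{\tau}=\mathbb{C}^{d}/(\tau\mathbb{Z}^{d}+\Delta\mathbb{Z}^{d})$,
with an ample sheaf $\cL_{\tau}$ whose space of sections has the basis
$$
\theta_{i}(z,\tau)=\sum_{a\in i+\mathbb{Z}^{d}}
\exp\bigl(\pi\sqrt{-1}\,({}^{t}a\tau a+2\,{}^{t}az)\bigr)
\qquad(i\in\Delta^{-1}\mathbb{Z}^{d}/\mathbb{Z}^{d}).
$$
Let $T$ be the space of complex symmetric $d\times d$ matrices, in
which $\mathfrak{H}_{d}$ is open. For $v=(v_{jl})\in T$, let
$\partial_{v}$ be the derivative with respect to $\tau$ in the
direction $v$. Termwise differentiation gives the heat equation
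\begin{equation}\label{eq:heat}
4\pi\sqrt{-1}\,\partial_{v}\theta_{i}
=\sum_{j,l=1}^{d}v_{jl}
\frac{\partial^{2}\theta_{i}}{\partial z_{j}\partial z_{l}}.
\end{equation}
The differential operator on the right identifies $T$ with the dual of
the space of quadratic forms on $\mathbb{C}^{d}$. We write
$Q^{\perp}\subset T$ for the annihilator of a space $Q$ of such forms.

The equations $\theta_{i}=\partial\theta_{i}/\partial z_{j}=0$, for all
$i$ and $j$, define an analytic subset $\mathcal{S}$ of the family of
the $A_{\tau}$. It is proper over $\mathfrak{H}_{d}$, with fibers
$S_{\tau}=S(A_{\tau},\cL_{\tau})$. By the semicontinuity of fiber
dimension (\cite[3.6]{F}) and the proper mapping theorem,
$$
\cN_{m}=\{\tau\in\mathfrak{H}_{d}\mid\dim S_{\tau}\geq m\}
$$
is a closed analytic subset. It is the inverse image of
$\cN_{d,m}^{\Delta}$, which is therefore closed and analytic, with the
same local dimensions. The following is the form of the argument of
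Andreotti and Mayer that we need (cf.\ \cite{AM}, \cite{D},
\cite[Section~4]{I}).

\begin{proposition}\label{prop:am}
Suppose that $\dim S_{\tau_{0}}=m\geq0$, and that $\codim Q(S')\leq c$
for every irreducible component $S'$ of $S_{\tau_{0}}$. Then
$\dim_{\tau_{0}}\cN_{m}\leq c$.
\end{proposition}

We first consider an arc through $\tau_{0}$, parametrized by the unit
disc $\mathbb{D}$.

\begin{lemma}\label{lem:arc}
Suppose that $\dim S_{\tau_{0}}=m\geq0$. If
$\gamma:\mathbb{D}\rightarrow\cN_{m}$ is holomorphic and
$\gamma(t)=\tau_{0}+t^{k}v+O(t^{k+1})$ with $k\geq1$, then
$v\in Q(S')^{\perp}$ for some irreducible component $S'$ of
$S_{\tau_{0}}$.
\end{lemma}
\begin{proof}
The space $\mathcal{S}\times_{\mathfrak{H}_{d}}\mathbb{D}$ has at most
countably many irreducible components, and all its fibers over
$\mathbb{D}$ have dimension at least $m$. Hence some component $Z$,
taken with its reduced structure, has two fibers of dimension at least
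$m$. The function $t:Z\rightarrow\mathbb{D}$ is proper and
non-constant. So it is surjective, and all its fibers have pure
dimension $\dim Z-1\geq m$. Since $\dim S_{\tau_{0}}=m$, the fiber over
$0$ contains an irreducible component $S'$ of $S_{\tau_{0}}$.

Let $\tilde{Z}$ be the inverse image of $Z$ in
$\mathbb{C}^{d}\times\mathbb{D}$. The function
$\theta_{i}(z,\gamma(t))$ and its first derivatives in $z$ vanish on
$\tilde{Z}$. Thus, on the smooth locus of $\tilde{Z}$,
$$
0=d\bigl(\theta_{i}(z,\gamma(t))\bigr)
=(\partial_{w(t)}\theta_{i})(z,\gamma(t))\cdot kt^{k-1}dt,
$$
where $w(t)=\gamma'(t)/(kt^{k-1})$ is holomorphic and $w(0)=v$. The
form $t^{k-1}dt$ is non-zero on a dense open subset of $\tilde{Z}$, so
$(\partial_{w(t)}\theta_{i})(z,\gamma(t))$ vanishes on all of
$\tilde{Z}$. At $t=0$ we obtain
$\partial_{v}\theta_{i}(z,\tau_{0})=0$ for every $i$ and every $z$
lying over $S'$. By \eqref{eq:heat}, this says that
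$v\in Q(S')^{\perp}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:am}]
Suppose that $\dim_{\tau_{0}}\cN_{m}>c$. The subspaces $Q(S')^{\perp}$
are finite in number and have dimension at most $c$. So a general
linear subspace $\Lambda\subset T$ of codimension $c$ meets each of
them only in $0$. The intersection $\cN_{m}\cap(\tau_{0}+\Lambda)$ has
positive dimension at $\tau_{0}$, and hence contains a holomorphic arc
$\gamma(t)=\tau_{0}+t^{k}v+O(t^{k+1})$ with $0\neq v\in\Lambda$. This
contradicts Lemma~\ref{lem:arc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:base}, every Prym variety has
$\dim S(P,\cL)=n-4$, so $\cP_{g,2n}\subset\cN_{d,n-4}^{\Delta}$. By
Propositions~\ref{prop:quad} and \ref{prop:am}, the dimension of
$\cN_{d,n-4}^{\Delta}$ at the point $(P,[\cL])$ is at most $3g+2n-3$.
By Theorem~\ref{thm:dim}, the locus $\cP_{g,2n}$ is irreducible of
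exactly this dimension. An irreducible component of
$\cN_{d,n-4}^{\Delta}$ which contains $\cP_{g,2n}$ is therefore equal
to it.
\end{proof}

\end{document}
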